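\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Cost}{\mathsf C}
\newcommand{\LPN}{\mathrm{LPN}}
\newcommand{\Sep}{\X_{\mathrm{Sep}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{\bf The limits of computing linear sections of varieties: entangled subspaces, polynomial systems and noisy parities}
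\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johnston, Lovitz and Vijayaraghavan compute the intersection of a conic variety with a generic subspace in polynomial time, provided the variety has many equations of bounded degree and the subspace has large codimension. Generic subspaces of far smaller codimension still avoid the variety, but no efficient algorithm is known to certify this.

We show that this gap is inherent for algebraic algorithms, a class that contains theirs, unless learning parity with noise (LPN) is easy. The proof turns any algorithm for generic sections into an efficient equation for \emph{every} linear image of the variety. We obtain:
\begin{itemize}
\item A threshold for entangled subspaces of $\C^n\otimes\C^n$. Codimension $\Omega(n^2)$ is known to be easy, and we show that codimension $n^{2-\eps}$ is hard. If LPN is exponentially hard, codimension $p$ costs $\exp(\widetilde\Theta(n^2/p))$.
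\item A reduction from LPN to generic overdetermined polynomial systems of any fixed degree, and a converse to the Johnston--Lovitz--Vijayaraghavan theorem for varieties with a squarefree Gr\"obner degeneration.
\end{itemize}
For the harder task of certifying \emph{how} entangled a random subspace is, we prove hardness in the same range against all polynomial-time algorithms, assuming the tensor PCA conjecture.
\end{abstract}

\section{Introduction}

Let $\X\subseteq\C^N$ be an irreducible conic variety. Let $\U$ be a subspace of dimension $R$ and codimension $p=N-R$, given by a basis. Johnston, Lovitz and Vijayaraghavan \cite{JLV} studied how to compute $\U\cap\X$. We consider the two simplest generic cases of their problem.

\begin{problem}\label{prob}
\emph{Certification:} given a generic $\U$, certify that $\U\cap\X=\{0\}$. \emph{Recovery:} given a generic $\U$ through a generic point of $\X$, find a nonzero point of $\U\cap\X$.
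\end{problem}

Both tasks make sense as soon as $p\ge\dim\X$. For the variety of $n\times n$ matrices of rank at most one, this means $p\ge 2n-1$. The algorithm of \cite{JLV} needs roughly $p\ge\frac34n^2$. Later work improved the constant \cite{DWW}, and for certification any positive constant suffices \cite{DJL}. The range $n\ll p\ll n^2$ has resisted polynomial-time algorithms. Worst-case NP-hardness \cite{BFS} does not explain this, since it also holds in the range where generic instances are easy.

We explain it by a reduction from learning parity with noise.

\subsection{Our results}

Represent $\U$ by a matrix $B\in\C^{N\times R}$ whose columns span it. An \emph{equation} for $(\X,p)$ is a nonzero integer polynomial in the entries of $B$ that vanishes whenever $Bc\in\X$ for some $c\ne0$. Let $\Cost(\X,p)$ be the least complexity of an equation, or $\infty$ if there is none. Complexity here bounds both the size and the formal degree of a circuit.

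Every algebraic algorithm for either task in Problem~\ref{prob} has cost at least $\Cost(\X,p)$ (Lemma~\ref{lem:tree}). Conversely, an equation gives a certification algorithm. The model, defined in Section~\ref{sec:model}, allows exact arithmetic, rank computations and, over $\R$, sign tests.

We use two forms of the LPN assumption, stated in Section~\ref{sec:lpn}. The assumption $\LPN(\gamma)$ says that binary LPN in dimension $k$ with noise rate $k^{-\gamma}$ has no polynomial-size attack. The \emph{exponential} assumption says that decoding $w$ errors in a random code of constant rate over a prime field takes $2^{\Omega(w)}$ operations.

Write $\Sep=\{x_1\otimes\dots\otimes x_m\}\subseteq(\C^n)^{\otimes m}$ and $\Sep^\vee=\{x^{\otimes m}\}\subseteq S^m(\C^n)$.

\begin{theorem}[The threshold]\label{thm:main}
Fix $m\ge2$ and let $\X$ be $\Sep$ or $\Sep^\vee$, with ambient dimension $N$. Let $mn\le p<N$, and put $\lambda=(n^m/p)^{1/(m-1)}$.
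\begin{enumerate}
\item Assume $\LPN(\gamma)$, and fix $\theta<1/(1+(m-1)(1-\gamma))$. Then $\Cost(\X,p)$ is superpolynomial whenever $p\le N^\theta$. In particular, if $\LPN(\gamma)$ holds for all $\gamma<1$, this is true whenever $p\le N^{1-\eps}$, for any fixed $\eps>0$.
\item Under the exponential assumption, $\Cost(\X,p)\ge2^{\Omega(\lambda)}/N^{O(1)}$.
\end{enumerate}
\end{theorem}

A theorem of Derksen, Johnston and Lovitz \cite{DJL} implies $\Cost(\X,p)\le N^{O(\lambda)}$ for $p\ge(2e)^mn$ (see Section~\ref{sec:apps}). So part 2 determines the exponent up to a factor $O(\log N)$, from the polynomial regime to the fully exponential one.

The main theorem of \cite{JLV} is governed by
\[
\delta_d(\X)=\dim I(\X)_d\Big/\binom{N+d-1}{d},
\]
the proportion of degree-$d$ forms that vanish on $\X$. If $\delta_d=\Omega(1)$ for a fixed $d$, it certifies generic subspaces of dimension $\Omega(N)$ in polynomial time. Our next result shows that some hypothesis of this kind is needed.

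\begin{theorem}[Few equations imply hardness]\label{thm:general}
Consider a family of conic varieties $\X\subseteq\C^N$ whose ideals have squarefree monomial initial ideals for polynomially bounded weights. Fix $0<\eps<1/2$, and suppose that $\delta_d(\X)\le1/16$ for $d=\lfloor N^\eps\rfloor$. If $\LPN(\gamma)$ holds for all $\gamma<1$, then $\Cost(\X,N-R)$ is superpolynomial whenever $N^{1-\eps/2}\le R<N$.
\end{theorem}

Both theorems rest on the following unconditional principle.

\begin{theorem}[Generic sections are the hardest]\label{thm:hardest}
For every linear map $L_0:\C^N\to\C^{p+1}$, some nonzero polynomial vanishing on $L_0(\X)$ has degree and circuit size at most $\poly(\Cost(\X,p),N)$. Here the circuit may use complex constants.
\end{theorem}

\paragraph{Scope.} Theorems~\ref{thm:main} and~\ref{thm:general} are conditional, and they concern algebraic algorithms. We do not prove that the exact problem is hard for arbitrary Turing machines. Theorem~\ref{thm:robust} below does apply to arbitrary algorithms, but for a quantitative version of certification.

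\subsection{Entangled subspaces}

Let $\X_r\subseteq\C^n\otimes\C^n$ be the variety of matrices of rank at most $r$, and let $N=n^2$. A subspace that meets $\X_r$ only at zero is called $r$-entangled. The case $m=2$ of Theorem~\ref{thm:main} treats $r=1$. The time bound in \cite{JLV} has an exponent that grows with $r$, and we show that this cannot be avoided once $r\gg\sqrt{\log n}$.

\begin{cor}\label{cor:rank}
Let $1\le r\le n/60$ and $p=\lceil N/2\rceil$. Under the exponential assumption,
\[
2^{\Omega(r^2)}/N^{O(1)}\le\Cost(\X_r,p)\le N^{O(r^2)}.
\]
\end{cor}

For larger $m$, Theorem~\ref{thm:main} concerns completely entangled subspaces. Its lower bounds also apply to certifying genuine entanglement, or the absence of tensors of slice rank one, since either certificate excludes product tensors.

One often wants a lower bound on the \emph{geometric measure}
\[
E(\U)=\min_{\|x\|=\|y\|=1}\operatorname{dist}(x\otimes y,\U)^2 .
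\]
For a uniformly random subspace of codimension $p\gg n$, it is of order $p/N$. We show that it cannot be certified even to within a polynomial factor.

\begin{theorem}\label{thm:robust}
Assume the tensor PCA conjecture (Section~\ref{sec:robust}). Fix a rational $\theta\in(1/2,1)$ and $\eps>0$, and let $p=\lfloor N^\theta\rfloor$. No randomized polynomial-time algorithm, given $\U\subseteq\C^n\otimes\C^n$ of codimension $p$, outputs a number that
\begin{enumerate}
\item is always at most $E(\U)$, and
\item is at least $(p/N)^{5/4-\eps}$ with probability at least $0.9$ when $\U$ is uniformly random.
\end{enumerate}
\end{theorem}

\subsection{Overdetermined polynomial systems}

A subspace of codimension $p$ in $S^m(\C^n)$ is a system of $p$ forms of degree $m$, and its points on $\Sep^\vee$ are the solutions. For $m=2$ this is the multivariate quadratic (MQ) problem. Theorem~\ref{thm:main} then reads as follows.

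\begin{cor}
Assume $\LPN(\gamma)$. No algebraic algorithm of polynomial cost can refute generic systems of $p$ quadratic forms in $n$ variables, or solve generic planted systems, when $2n\le p\le n^{2/(2-\gamma)-\eps}$.
\end{cor}

Every $\gamma>0$ gives hardness for a superlinear number of equations. The noise rate $\gamma=1/2$ of Alekhnovich's cryptosystem \cite{Ale} gives $n^{4/3-\eps}$ equations. As $\gamma\to1$ we approach the range $p=\Omega(n^2)$ in which linearization methods succeed \cite{CKPS}.

\subsection{Technical overview}

In dual form, LPN asks whether a vector $b$ equals $He$, where $H$ is a random matrix and $e$ is sparse. A sparse vector can be read off the diagonal blocks of a much smaller rank-one matrix: $e=\beta(x\otimes y)$ for a fixed linear map $\beta$. So $b=L_0(x\otimes y)$ with $L_0=H\beta$. This is an overdetermined bilinear system, but a very special one, and a generic algorithm is free to fail on it.

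The map $L_0+\tau G$ is generic if $G$ is. However, its right-hand side $b+\tau G(x\otimes y)$ depends on the unknown solution, so we cannot write down the perturbed instance.

We therefore perturb the equation instead. An algorithm supplies a nonzero polynomial $F(L,b)$ that vanishes on solvable systems. Expand $F(L_0+\tau G,b)$ in powers of $\tau$. The missing term $\tau G(x\otimes y)$ does not affect the first nonzero coefficient. That coefficient is thus a nonzero polynomial that vanishes on the unperturbed solvable instances. We evaluate it over a finite field to attack LPN.

For Theorem~\ref{thm:general} we also rescale the coordinates by powers of $\tau$. This degenerates $\X$ to a union of coordinate subspaces, and the Hilbert function counts how many sparse vectors the union contains.

\subsection{Related work on hardness}

Reductions between decoding and quadratic systems are known in the worst case \cite{MPS}, and structured noise is known to yield structured polynomial systems \cite{AG}. Cryptographic constructions treat LPN and random MQ as separate assumptions; see for example \cite{DJJ}. Hsieh and Kothari \cite{HK} gave low-degree evidence for the threshold $n^2$ for random real systems. We know of no earlier reduction from LPN to generic overdetermined systems, in any model of computation.

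Several ingredients are borrowed. Passing from a decision tree to an equation is the classical generic path argument \cite{BCS}. Extracting an initial form from a polynomial in an ideal is used by B\"urgisser \cite{Bur} and by Andrews and Forbes \cite{AF}. Compressing a sparse vector into low-rank blocks is due to Jain, Lin and Sahai \cite{JLS}; we hash in several rounds to avoid a logarithmic loss. Our equations are analogues of algebraic natural proofs \cite{FSV,GKSS}, and Theorem~\ref{thm:hardest} can be read as a statement about the cryptographic hitting set generators studied in \cite{And}. Theorem~\ref{thm:robust} follows the quiet planting approach to certification \cite{BKW}.

\paragraph{Outline.} Section~\ref{sec:prelim} sets up the model and the assumptions. Section~\ref{sec:alg} gives the attack on LPN and proves Theorem~\ref{thm:hardest}. Section~\ref{sec:cover} encodes sparse vectors in varieties, and Section~\ref{sec:apps} deduces the thresholds. Section~\ref{sec:robust} proves Theorem~\ref{thm:robust}.

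\section{Mathematical preliminaries}\label{sec:prelim}

For $\sigma\subseteq[M]$, let $\C^\sigma\subseteq\C^M$ be the space of vectors supported on $\sigma$.

\subsection{Circuits and algebraic algorithms}\label{sec:model}

A circuit has gates $+,-,\times$ of fan-in two. Its inputs are variables and the constant $1$, all of formal degree one. Formal degrees add at a product gate, and take the maximum at other gates. The \emph{complexity} of an integer polynomial is the least $S$ such that it has a circuit with at most $S$ gates and formal degree at most $S$.

Such a polynomial has degree at most $S$ and coefficients of absolute value at most $2^{S^2}$. Indeed, by induction, if the $j$th gate has formal degree $d$, then its coefficients have $\ell_1$-norm at most $2^{jd}$. Complexity grows polynomially under substitution, and determinants have polynomial complexity \cite{Ber}.

\begin{definition}
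An \emph{algebraic algorithm of cost $S$} over $\F\in\{\R,\C\}$ is a finite decision tree with input $B\in\F^{N\times R}$. Each node evaluates an integer polynomial of complexity at most $S$. It branches on whether the value is zero or, over $\R$, on its sign. Each leaf says ``trivial,'' ``nontrivial'' or ``Fail.'' On inputs of rank $R$, the first two answers must correctly describe $\U\cap\X$.

The algorithm \emph{solves certification} if it answers ``trivial'' for generic $B$. It \emph{solves recovery} if it answers ``nontrivial'' on $[x,u_2,\dots,u_R]\Gamma$ for generic $x\in\X$, $u_i\in\F^N$ and $\Gamma\in\F^{R\times R}$.
\end{definition}

An algorithm that outputs a verified point of $\U\cap\X$ solves recovery in this sense. The number of tests is not restricted.

With at most one planted point, the algorithm of \cite{JLV} needs only rank computations, which are tests of minors. For the explicit varieties above, it therefore has cost $N^{O(d)}$ in degree $d$. More generally, $t$ successive rounds of linear algebra on matrices of size at most $s$ have cost $s^{O(t)}$.

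\begin{lemma}\label{lem:tree}
Let $\X$ be irreducible with $1\le\dim\X\le p$. If $\F=\R$, suppose that its real points are Zariski dense. Then an algebraic algorithm that solves certification or recovery has cost at least $\Cost(\X,p)$.
\end{lemma}

\begin{proof}
Let $\pi(x,u_2,\dots,u_R,\Gamma)=[x,u_2,\dots,u_R]\Gamma$, with $x\in\X$. The domain of $\pi$ is irreducible. Its image contains every $B$ with $Bc\in\X$ for some $c\neq0$: take $\Gamma^{-1}$ to have first column $c$. So a nonzero test $f$ with $f\circ\pi\equiv0$ is an equation.

Suppose that no test is an equation. Choose an $\F$-point of the domain whose image $B_0$ has rank $R$ and is not a zero of any nonzero test. In the recovery case, also require that the algorithm answers ``nontrivial'' on $B_0$. This is possible because we impose finitely many nonempty Zariski open conditions. The span of $B_0$ meets $\X$ nontrivially, and a Euclidean neighborhood of $B_0$ reaches a single leaf.

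In the certification case, this neighborhood contains an input answered ``trivial.'' So the algorithm errs on $B_0$. In the recovery case, the leaf says ``nontrivial.'' But $p\ge\dim\X$, so a generic input in the neighborhood meets $\X$ trivially, and the algorithm errs there.
\end{proof}

\subsection{Degenerations}

For $\omega\in\Z_{\ge0}^N$, put $g_\tau=\operatorname{diag}(\tau^{\omega_1},\dots,\tau^{\omega_N})$. Let $\X^\omega$ be the set of limits of convergent sequences $g_{\tau_i}x_i$, where $x_i\in\X$ and $0\ne\tau_i\to0$. Thus $\X^0=\X$. Let $\ini_\omega I$ be the ideal generated by the parts of largest $\omega$-weight of the elements of $I$.

\begin{fact}\label{fact:deg}
The ideals $\ini_\omega I(\X)$ and $I(\X)$ have the same Hilbert function, and $\X^\omega$ is the zero set of $\ini_\omega I(\X)$.
\end{fact}

This follows from flatness of the Gr\"obner degeneration \cite[Theorem 15.17]{Eis}, since Zariski and Euclidean closures of complex constructible sets agree.

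\subsection{Learning parity with noise}\label{sec:lpn}

For a prime $\ell$, the problem $\LPN_\ell(k,M,\mu)$ is to distinguish $(A,As+e)$ from $(A,u)$ \cite{BFKL,IPS}. Here $A\in\F_\ell^{M\times k}$, $s\in\F_\ell^k$ and $u\in\F_\ell^M$ are uniform. The entries of $e$ are independent. Each is a uniform nonzero element with probability $\mu$, and is zero otherwise. A randomized Boolean circuit \emph{breaks} the problem if its distinguishing advantage is at least $1/2$.

\begin{itemize}
\item \emph{Assumption $\LPN(\gamma)$}, for $0<\gamma<1$. For every $c$ and all large $k$, no circuit of size $k^c$ breaks $\LPN_2(k,k^2,k^{-\gamma})$.
\item \emph{The exponential assumption.} There is $c_0>0$ such that breaking $\LPN_\ell(k,M,w/M)$ requires size $2^{c_0w}$, for all primes $\ell$, all $2k\le M\le3k$ and all $1\le w\le c_0k$.
\end{itemize}
The second assumption says that information set decoding \cite{Pra} is optimal up to the constant in the exponent.

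\section{The algorithm for breaking LPN}\label{sec:alg}

Put $q=p+1$ and $S=\Cost(\X,p)$, and assume $S<\infty$.

\subsection{Specializing an equation}

\begin{lemma}\label{lem:dual}
There is a nonzero integer polynomial $F(L,b,\Gamma)$ of complexity $\poly(S,N)$, in variables $L\in\C^{q\times N}$, $b\in\C^q$ and $\Gamma\in\C^{R\times R}$, such that $F(L,Lx,\Gamma)=0$ for all $x\in\X$.
\end{lemma}

\begin{proof}
Let $F_0$ be an equation of complexity $S$. Write $L=[L_1\mid L_2]$ with $L_1$ square, and set
\[
B(L,b)=\begin{pmatrix}\adj(L_1)b&-\adj(L_1)L_2\\0&\det(L_1)I_{R-1}\end{pmatrix},
\qquad F(L,b,\Gamma)=F_0(B(L,b)\Gamma).
\]
Any $N\times R$ matrix whose last $R-1$ rows are independent equals $B(L,b)\Gamma$ for some $L$ with $L_1=I$ and some $b,\Gamma$. These matrices are dense, so $F\ne0$.

For $x=(x_1,x_2)\in\X$ we have
\[
B(L,Lx)\begin{pmatrix}1\\x_2\end{pmatrix}=\det(L_1)\,x\in\X.
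\]
Hence $F(L,Lx,\Gamma)=0$ for invertible $\Gamma$, and by continuity for all $\Gamma$.
\end{proof}

\begin{prop}\label{prop:special}
Let $\omega\in\Z^N_{\ge0}$. Let $L_0$ be a $q\times N$ matrix whose entries are constants, or polynomials in further variables. Let $G$ be a $q\times N$ matrix of new variables, and put
\[
\Phi=F\big((L_0+\tau G)g_\tau,\;b,\;\Gamma\big).
\]
Then $\Phi\ne0$. Write $\Phi=\tau^j\Phi_j+\tau^{j+1}\Phi_{j+1}+\cdots$ with $\Phi_j\ne0$. Then $\Phi_j$ vanishes whenever $b\in L_0(\X^\omega)$.
\end{prop}

\begin{proof}
At $\tau=1$ we get $F(L_0+G,b,\Gamma)$, which is nonzero. Now fix values for all variables except $\tau$ and $b$. Let $z=\lim g_{\tau_i}x_i\in\X^\omega$, and put
\[
b_i=(L_0+\tau_iG)g_{\tau_i}x_i .
\]
Then $b_i\to L_0z$, and Lemma~\ref{lem:dual} gives $\Phi(\tau_i,b_i)=0$. The polynomial $\tau^{-j}\Phi$ therefore vanishes at $(\tau_i,b_i)$. By continuity it vanishes at $(0,L_0z)$, where its value is $\Phi_j(L_0z)$.
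\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardest}]
Apply Proposition~\ref{prop:special} with $\omega=0$. By interpolation, $\Phi_j$ is a linear combination of $\deg_\tau\Phi+1$ specializations of $\Phi$. Fix values of $G$ and $\Gamma$ for which $\Phi_j$ remains nonzero as a polynomial in $b$.
\end{proof}

\subsection{The attack}

\begin{definition}
A variety $\X$ \emph{covers $(M,w)$ with weights at most $W$} if there are $\omega\in\{0,\dots,W\}^N$ and $\beta\in\{0,1\}^{M\times N}$ with the following property. If $\sigma$ contains each element of $[M]$ independently with probability $w/M$, then
\[
\Pr[\C^\sigma\subseteq\beta(\X^\omega)]\ge3/4.
\]
\end{definition}

The event is preserved under shrinking $\sigma$, so the same bound holds at every smaller rate.

\begin{theorem}\label{thm:attack}
Suppose that $\X$ covers $(M,w)$ with weights at most $W$, and that $k=M-p-1\ge1$. There is an integer $D\le\poly(S,N,M,W+1)$ with the following property. Let $\ell$ be prime, and let $\kappa$ be the least integer with $\ell^\kappa\ge100D$. Then for every $\mu\le w/(\kappa M)$, a circuit of size $\poly(D,\log\ell)$ breaks $\LPN_\ell(k,\kappa M,\mu)$.
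\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:special} with $L_0=H\beta$, where $H$ is a $q\times M$ matrix of variables. Let $D$ be the maximum of $N$, $M$ and the complexity of $\Phi$.

Write $\Phi_j=\ell^a\Psi$, where $\Psi(H,G,b,\Gamma)$ is an integer polynomial that is nonzero modulo $\ell$. Then $j\le D$, $\deg\Psi\le D$ and $a\le D^2$. The numbers $j$ and $a$ will be built into the circuit.

Call $\sigma$ \emph{good} if $\C^\sigma\subseteq\beta(\X^\omega)$. For good $\sigma$, the proposition gives
\begin{equation}\label{eq:vanish}
\Psi(H,G,He,\Gamma)=0\qquad\text{for all $e$ supported on $\sigma$.}
\end{equation}
This is an identity of integer polynomials in $H,G,\Gamma$ and $(e_i)_{i\in\sigma}$. It therefore holds over every field.

Let $K=\F_\ell(\alpha)$ be the field with $\ell^\kappa$ elements, and run Algorithm~1.

\begin{center}\fbox{\parbox{0.94\textwidth}{
\textbf{Algorithm 1: Distinguishing noisy parities from random.}

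\textbf{Input:} $\kappa$ groups $(A_i,y_i)\in\F_\ell^{M\times k}\times\F_\ell^M$ of samples, for $0\le i<\kappa$.
\begin{enumerate}
\item Form $A=\sum_i\alpha^iA_i$ and $y=\sum_i\alpha^iy_i$ over $K$. If $A$ has rank less than $k$, output ``random.''
\item Choose $H\in K^{q\times M}$ uniformly among the matrices whose kernel is the column space of $A$. Choose $G$ and $\Gamma$ uniformly over $K$.
\item Output ``LPN'' if $\Psi(H,G,Hy,\Gamma)=0$. Otherwise output ``random.''
\end{enumerate}}}\end{center}

\emph{Running time.} Let $f$ be a monic integer lift of the minimal polynomial of $\alpha$. Lift the arguments of $\Psi$, and run the circuit for $\Phi$ in the ring
\[
(\Z/\ell^{a+1})[\alpha,\tau]/(f(\alpha),\tau^{j+1}).
\]
The coefficient of $\tau^j$ is $\ell^a$ times a lift of the desired value of $\Psi$. It is zero exactly when that value is zero in $K$. Ring elements have $\poly(D,\log\ell)$ bits, and the remaining steps are linear algebra.

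\emph{LPN inputs.} The matrix $A$ is uniform over $K$. A uniform matrix over $K$ fails to have full rank with probability at most $2/|K|\le0.02$. We have $y=As+e$, where the entries of $e$ are nonzero independently, with a common probability at most $\kappa\mu\le w/M$. So the support of $e$ is good with probability at least $3/4$. Since $Hy=He$, identity \eqref{eq:vanish} shows that we output ``LPN'' with probability at least $0.73$.

\emph{Random inputs.} Given that $A$ has full rank, $H$ is uniform among matrices of rank $q$. The vector $Hy$ is uniform and independent of $H$. Thus $(H,G,Hy,\Gamma)$ is within total variation distance $0.02$ of uniform. By the Schwartz--Zippel lemma, we output ``LPN'' with probability at most $0.02+D/|K|\le0.03$.
\end{proof}

\section{Proof of the covering guarantees}\label{sec:cover}

We now show that the varieties in the introduction cover sparse noise.

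\begin{lemma}\label{lem:hash}
There is an absolute constant $C$ with the following property. Let $m\ge2$, $M\ge2$ and $1\le w\le M$. If $n\ge Cw^{1-1/m}M^{1/m}$, then $\Sep$ covers $(M,w)$ with weights zero. The same holds for $\Sep^\vee$ with $\lfloor n/m\rfloor$ in place of $n$.
\end{lemma}

\begin{proof}
\emph{Isolating the errors.} Put $w_j=8w/2^j$, and let $J$ be the first index with $w_J<1$. For each $0\le j<J$, independently choose a uniformly random balanced partition of $[M]$ into
\[
t_j=\lceil32(j+1)^2w_j\rceil
\]
blocks, possibly empty. We call these the blocks of level $j$. Two given elements share such a block with probability at most $(\lceil M/t_j\rceil-1)/(M-1)\le1/t_j$.

Let $\sigma_0=\sigma$. Let $\sigma_{j+1}$ consist of the elements of $\sigma_j$ that share a level-$j$ block with another element of $\sigma_j$. Markov's inequality gives $\Pr[|\sigma_0|>w_0]\le1/8$. Given $\sigma_j$ with $|\sigma_j|\le w_j$, it also gives
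\[
\Pr[|\sigma_{j+1}|>w_{j+1}]\le\frac{w_j^2/t_j}{w_j/2}\le\frac1{16(j+1)^2}.
\]
These last bounds sum to less than $1/8$. So $\sigma_J=\emptyset$ with probability at least $3/4$. By averaging, we may fix the partitions so that this still holds over the choice of $\sigma$ alone.

When $\sigma_J=\emptyset$, assign each $u\in\sigma_j\setminus\sigma_{j+1}$ to its level-$j$ block. Then every element of $\sigma$ is assigned to exactly one block, and every block receives at most one element.

\emph{The linear map.} For each block $Z$ of each level, reserve a set $I_Z\subseteq[n]$ of $\lceil|Z|^{1/m}\rceil$ indices, with these sets disjoint. The total number of indices needed is at most
\[
\sum_{j<J}\big(2t_j^{1-1/m}M^{1/m}+2t_j\big)=O(w^{1-1/m}M^{1/m}).
\]
Here we used $t_j\le33(j+1)^2w_j$, $1-1/m\ge1/2$ and $w\le M$. Fix injections $\iota_Z:Z\to I_Z^m$, and define
\[
\beta(T)_u=\sum_{Z\ni u}T_{\iota_Z(u)}\qquad(u\in[M]).
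\]

Suppose that $\sigma_J=\emptyset$, and let $e\in\C^\sigma$. If $Z$ receives $u$ and $\iota_Z(u)=(i_1,\dots,i_m)$, set $(x_1)_{i_1}=e_u$ and $(x_h)_{i_h}=1$ for $2\le h\le m$. Set all other coordinates of $x_1,\dots,x_m$ to zero.

On the cube $I_Z^m$, the tensor $x_1\otimes\dots\otimes x_m$ then has the entry $e_u$ at $\iota_Z(u)$ and zeros elsewhere. It is zero on that cube if $Z$ receives nothing. The map $\beta$ reads only these cubes, so $\beta(x_1\otimes\dots\otimes x_m)=e$.

\emph{The symmetric case.} Use the monomials of degree $m$ as coordinates on $\Sep^\vee$, and choose $m$ disjoint groups of $\lfloor n/m\rfloor$ variables. Projecting to the monomials with one variable from each group maps $\Sep^\vee$ onto the variety of product tensors.
\end{proof}

\begin{lemma}\label{lem:sqfree}
Suppose that $\ini_\omega I(\X)$ is generated by squarefree monomials. If $1\le d\le\sqrt N/2$ and $\delta_d(\X)\le1/16$, then $\X$ covers $(N,d/8)$ with weights at most $\max_i\omega_i$.
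\end{lemma}

\begin{proof}
Take $\beta$ to be the identity. With probability at least $7/8$ we have $|\sigma|\le d$. In that case, enlarge $\sigma$ at random to a set $\rho$ of size $d$. The set $\rho$ is uniformly distributed. By Fact~\ref{fact:deg}, the monomial $\prod_{i\in\rho}z_i$ lies in $\ini_\omega I(\X)$ with probability at most
\[
\delta_d\binom{N+d-1}d\Big/\binom Nd
=\delta_d\prod_{i<d}\frac{N+i}{N-i}
\le\delta_d\,e^{d^2/(N-d)}\le\frac18.
\]
If it does not, then no squarefree generator is supported on $\rho$. Every generator then vanishes on $\C^\rho$, so $\C^\sigma\subseteq\X^\omega$.
\end{proof}

\begin{lemma}\label{lem:det}
For $1\le r<n$, the variety $\X_r$ covers $(N,(r+1)^2/30)$ with weights at most $N=n^2$.
\end{lemma}

\begin{proof}
Take $\omega_{ij}=ij$, and let $\beta$ be the identity. Call $r+1$ matrix positions a \emph{chain} if they are strictly increasing in both coordinates. By the rearrangement inequality, the initial form of each $(r+1)\times(r+1)$ minor is its diagonal term, which is the product along a chain.

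Sturmfels \cite{Stu} proved that these minors are a Gr\"obner basis of $I(\X_r)$ for a term order that selects their diagonal terms. Comparing Hilbert functions shows that the products along chains generate $\ini_\omega I(\X_r)$. Hence $\C^\sigma\subseteq\X_r^\omega$ whenever $\sigma$ contains no chain.

For $w=(r+1)^2/30$, the expected number of chains in $\sigma$ is
\[
\binom n{r+1}^2\Big(\frac wN\Big)^{r+1}\le\Big(\frac{e^2w}{(r+1)^2}\Big)^{r+1}\le4^{-(r+1)}.\qedhere
\]
\end{proof}

\section{Application to thresholds for generic sections}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $k=p+1$, $M=2k$ and $w=c\lambda$, where $c>0$ is a small constant depending on $m$. Since $p\ge n$, we have $\lambda\le n\le k$. If $w\ge1$, Lemma~\ref{lem:hash} shows that $\X$ covers $(M,w)$.

For part 1, suppose that $\Cost(\X,p)\le N^{O(1)}$ for infinitely many $n$. Apply Theorem~\ref{thm:attack} with $\ell=2$. Then $D=k^{O(1)}$ and $\kappa=O(\log k)$, so the attack has polynomial size and uses at most $k^2$ samples. It tolerates noise rate $\Omega(\lambda/(k\log k))$.

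We have $\lambda^{m-1}\ge N/p\ge p^{1/\theta-1}$, and $1/\theta-1>(m-1)(1-\gamma)$. Hence $\lambda\ge p^{1-\gamma+\eta}$ for a constant $\eta>0$. For large $n$, it follows that $w\ge1$ and that the tolerated rate exceeds $k^{-\gamma}$. This contradicts $\LPN(\gamma)$.

For part 2, we may assume $w\ge1$ and $c\le c_0$. Choose a prime $\ell$ between $100D$ and $200D$, so that $\kappa=1$. The attack breaks $\LPN_\ell(k,2k,w/2k)$. Therefore $\poly(\Cost(\X,p),N)\ge2^{c_0w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that the cost is polynomial infinitely often. Apply Lemma~\ref{lem:sqfree} and Theorem~\ref{thm:attack} with $M=N$, $k=R-1$ and $\ell=2$. The attack has size $k^{O(1)}$ and uses $O(N\log N)\le k^2$ samples. It tolerates noise rate $\Omega(N^{\eps-1}/\log N)$. Choose $\gamma<1$ with $\gamma(1-\eps/2)>1-\eps$. For large $N$ the tolerated rate exceeds $k^{-\gamma}$, contradicting $\LPN(\gamma)$.
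\end{proof}

The matching upper bounds come from the following result.

\begin{fact}[Generic degree bound of \cite{DJL}]\label{fact:upper}
If $\dim(\C[z]/I(\X))_d<\binom{p+d}d$, then the restrictions of $I(\X)_d$ to a generic subspace of codimension $p$ span all forms of degree $d$ on it.
\end{fact}

In this situation, list the coefficients of the forms $c\mapsto f(Bc)$, as $f$ runs over a spanning set of $I(\X)_d$. Some maximal minor of the resulting matrix is a nonzero polynomial in $B$. It vanishes if $Bc\in\X$ for some $c\ne0$, because all the listed forms then vanish at $c$. So it is an equation.

For our varieties, $I(\X)_d$ is spanned by monomial multiples of binomials or of minors. The equation therefore has complexity $N^{O(d)}$ for $d\le N$.

For $\Sep$ and $\Sep^\vee$, and for $d\le n$, the dimension in Fact~\ref{fact:upper} is at most
\[
\binom{n+d-1}d^m<(2en/d)^{md}.
\]
If $d^{m-1}\ge(2e)^mn^m/p$, this is at most $(p/d)^d\le\binom{p+d}d$. When $p\ge(2e)^mn$, we can choose such a $d\le n$ with $d=O(\lambda)$. This proves the bound $\Cost(\X,p)\le N^{O(\lambda)}$ quoted after Theorem~\ref{thm:main}.

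\begin{proof}[Proof of Corollary~\ref{cor:rank}]
For the lower bound, take $M=N$ and $k=\lfloor N/2\rfloor-1$, so that $2k\le M\le3k$. By Lemma~\ref{lem:det}, $\X_r$ covers $(N,w)$ with $w=cr^2\le c_0k$, for a small constant $c>0$. Conclude as in part 2 of Theorem~\ref{thm:main}.

For the upper bound, take $d=60r^2\le rn$. Parametrize $\X_r$ by $UV^T$ with $U,V\in\C^{n\times r}$. The dimension in Fact~\ref{fact:upper} is then at most
\[
\binom{rn+d-1}d^2<(2ern/d)^{2d}\le(N/2d)^d\le\binom{p+d}d.\qedhere
\]
\end{proof}

\section{Application to the geometric measure of entanglement}\label{sec:robust}

The \emph{tensor PCA conjecture} is the following statement \cite{MR,BB}. Fix $h\ge3$ and $\zeta>0$. Let $G\in(\R^t)^{\otimes h}$ have independent standard Gaussian entries, and let $v_1,\dots,v_h$ be independent uniform unit vectors. Then no randomized polynomial-time algorithm distinguishes
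\[
G\qquad\text{from}\qquad t^{h/4-\zeta}\,v_1\otimes\dots\otimes v_h+G
\]
with advantage $1/2$ for all large $t$. As usual, reductions may sample Gaussians and use real arithmetic.

We use the standard fact that the singular values of a $P\times Q$ standard complex Gaussian matrix, with $P\le Q$ and $Q\to\infty$, lie in $[\sqrt Q-\sqrt P-o(\sqrt Q),\ \sqrt Q+\sqrt P+o(\sqrt Q)]$ with high probability.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Write $\theta=i/j$, and set
\[
a=t^i,\qquad b=t^j,\qquad n=a+b,\qquad h=2i+2j,\qquad\zeta=\min(\eps,1/4).
\]
Then $a^2\le p\le4a^2$ and $p/N=\Theta(a^2/b^2)$.

\emph{Preparing the input.} Regard a tensor PCA input as an $a^2\times b^2$ matrix $T_0$. Take an independent real Gaussian matrix $G_0$, and put
\[
T=\tfrac12\big((T_0+G_0)+\sqrt{-1}\,(T_0-G_0)\big).
\]
In the null case, $T$ is a standard complex Gaussian matrix. In the planted case, it is such a matrix plus
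\[
\mu\,(u\otimes u')(v\otimes v')^T,\qquad\mu=\sqrt{ab/2}\;t^{-\zeta}.
\]
Here $u,u'\in\C^a$ and $v,v'\in\R^b$ are unit vectors, and a phase has been absorbed into $u$.

\emph{The subspace.} Draw independent standard complex Gaussian matrices $B$, $C_1$, $C_2$ and $G'$. Each has $p$ rows, and they have $a^2$, $ab$, $ab$ and $b^2$ columns respectively. With high probability $\|B\|\le4a$. In that case put
\[
X=\frac1{4a}BT+\Big(I-\frac{BB^*}{16a^2}\Big)^{1/2}G',
\]
and otherwise put $X=G'$.

Split $\C^n=\C^a\oplus\C^b$. Define $H:\C^n\otimes\C^n\to\C^p$ to be $B$ on $\C^a\otimes\C^a$, to be $X$ on $\C^b\otimes\C^b$, and to be $C_1,C_2$ on the two mixed summands. Give the algorithm a random basis of $\U=\ker H$.

\emph{The null case.} Conditional on $B$, the columns of $X$ are independent standard Gaussian vectors. So $H$ is standard Gaussian and $\U$ is uniform. The algorithm outputs at least $(p/N)^{5/4-\eps}$ with probability at least $0.9$.

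\emph{The planted case.} Condition on the spike and on a matrix $B$ with $\|B\|\le4a$. Then
\[
X=\frac\mu{4a}B(u\otimes u')(v\otimes v')^T+X_0,
\]
where $X_0$ is standard Gaussian. Put
\[
\eta^2=4a/\mu=O\big(t^\zeta\sqrt{a/b}\big)=o(1),\qquad x=(u,\eta v),\qquad y=(u',-\eta v').
\]
The spike in $X$ cancels the contribution of $B$ exactly, leaving
\[
H(x\otimes y)=-\eta^2X_0(v\otimes v')-\eta C_1(u\otimes v')+\eta C_2(v\otimes u').
\]
This is a Gaussian vector whose entries have variance $\eta^4+2\eta^2\le3\eta^2$. Its squared norm is at most $6\eta^2p$ with high probability.

On the orthogonal complement of $v\otimes v'$ in $\C^b\otimes\C^b$, the map $H$ agrees with $X_0$. Since $p=o(b^2)$, the $p$th singular value of $H$ is therefore at least $b/2$ with high probability. Also $\|x\|,\|y\|\ge1$. It follows that
\[
E(\U)\le\frac{24\eta^2p}{b^2}=O(t^\zeta)\,(p/N)^{5/4}<(p/N)^{5/4-\eps}
\]
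for large $t$. The last step uses $(N/p)^\eps=\Omega(t^{2\eps})$ and $\zeta\le\eps$.

The algorithm's output never exceeds $E(\U)$. Comparing it with $(p/N)^{5/4-\eps}$ thus distinguishes the two cases with advantage $0.9-o(1)$, contradicting the conjecture.
\end{proof}

\end{document}
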